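\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openprob}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\tr{tr}
\newcommand\ints{{\mathbb Z}}
\newcommand\Ze{{\mathbf e}}
\newcommand\Zx{{\mathbf x}}
\newcommand\Zw{{\mathbf w}}
\newcommand\Zp{{\mathbf p}}
\newcommand\Zq{{\mathbf q}}
\newcommand\ones{{\mathbf 1}}
\newcommand\Nhat{\widehat{N}}
\newcommand\Mhat{\widehat{M}}
\newcommand\Chat{\widehat{C}}
\newcommand\Lbar{\overline{\Lambda}}

\title{Perfect state transfer on simple maps\\ and on regular maps}
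\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-20pt}

\begin{abstract}
The vertex-face walk is a discrete-time quantum walk on a graph embedded in an orientable surface. Guo and Schmeits found perfect state transfer in this walk on graphs with loops or parallel edges, but on no simple graph other than $K_2$. In a census of orientably-regular maps, they found it only on maps with two vertices. We settle both existence questions. On every orientable surface of genus at least $6$, simple graphs of maximum degree $8$ admit perfect state transfer over every sufficiently large distance $\delta$, using $10\delta+8$ vertices and $\delta+2$ steps. In contrast, an orientably-regular map admits perfect state transfer if and only if it has exactly two vertices. We also show that on a vertex-transitive simple map, transfer can only occur between vertices on a common face, and that it never occurs on a vertex-transitive polyhedral map.

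\vspace{5pt}
\noindent\textit{Keywords: quantum walk, perfect state transfer, graph embeddings, regular maps}

\noindent\textit{Mathematics Subject Classifications 2020: 05C50, 05C10, 81P45}
\end{abstract}

\centerline{\begin{minipage}{0.7\linewidth}\small\tableofcontents\end{minipage}}

\section{Introduction}

A quantum walk admits \textsl{perfect state transfer} if it carries a state located at one vertex to another vertex with probability one. A basic problem, for each model of quantum walk, is to decide which graphs can do this, and over what distances. For continuous-time walks the restrictions are severe: Godsil \cite{God2012} proved that only finitely many connected graphs of a given maximum degree have perfect state transfer. For the discrete-time Grover walk there is a spectral criterion \cite{KubSeg2022}, and the problem has been solved for large classes of Cayley graphs \cite{BhaBha2026a,BhaBha2026b}. We refer to \cite{GodZha2023} for background on discrete-time walks.

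This paper concerns the \textsl{vertex-face walk}, introduced by Zhan \cite{Zha2021}. It takes place on a map, that is, a graph embedded in an orientable surface. As in Szegedy's walks \cite{Sze2004}, one step is a product of two reflections; here one reflection is determined by the vertices and the other by the faces. Guo and Schmeits \cite{GuoSch2022} developed the theory of state transfer for this walk, and showed that transfer occurs on dipoles and on certain toroidal grids of width one or two. They later proved that wider toroidal grids do not have it \cite{GuoSch2025}.

Their work leaves two existence questions. The first is whether loops and parallel edges are necessary. The only simple graph with perfect state transfer known to them was $K_2$, and a search through all orientable embeddings of cubic graphs on at most $12$ vertices produced no example \cite[Section 9]{GuoSch2022}. The second is whether the most symmetric maps, the orientably-regular ones, can supply new examples. They tested more than $24000$ of these from Conder's census (see \cite{Con2009}), and found transfer only on maps with two vertices \cite[Section 8]{GuoSch2022}.

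Our main results answer both questions. In Theorem \ref{thm:simple} we construct simple maps with perfect state transfer over any prescribed distance $\delta\geq 2$. The maps have bounded vertex and face degrees and lie on a fixed surface, and both their size and the transfer time are linear in $\delta$. In particular, the time of transfer is unbounded even under all of these restrictions; compare \cite[Open Problem 9.1]{GuoSch2022}. In Theorem \ref{thm:regular} we prove that an orientably-regular map has perfect state transfer if and only if it has two vertices. Between these extremes, Theorems \ref{thm:cofacial} and \ref{thm:polyhedral} show that vertex-transitivity alone confines transfer on a simple map to a single face, and rules it out on a polyhedral map. We do not settle the existence question for simple maps of genus less than $6$, and in particular for the sphere.

Both sides of this picture depend on the probability that the classical vertex--face--vertex walk returns to its starting point in one step. On the grids of width one, this probability is $1/2$ and the quantum state travels without spreading. On a simple graph without leaves it is at most $1/3$. If the map is vertex-transitive, Galois conjugation turns this difference into an obstruction. If it is not, we can attach a small ``pocket'' near each of the two vertices which cancels the spreading exactly.

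Several ingredients have precedents. Passing to a quotient is standard in the study of state transfer \cite{BacFreFul2012}, and replacing part of a graph by a different part with the same spectral response is used to construct isospectral metric graphs \cite{KurMul2021}. Arguments with traces and algebraic integers have been used to exclude periodicity in \cite{HigKonSat2017,Yos2023,GuoSch2022,GuoSch2025}. Our way of adding edges in pairs is due to Xuong \cite{Xuo1979}.

In Section \ref{sec:prelim} we recall what we need about maps, and in Section \ref{sec:walk} we define the walk and state the criterion for transfer. Section \ref{sec:simple} contains the construction. Sections \ref{sec:transitive} and \ref{sec:regular} treat vertex-transitive and orientably-regular maps, respectively. We close with open problems in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

A \textsl{map} is a cellular embedding of a finite connected graph, with at least one edge, in a closed orientable surface. Equivalently, it is such a graph together with a \textsl{rotation system}: a cyclic order of the outgoing arcs at each vertex. If the map has vertex set $V$, edge set $E$, face set $F$ and genus $g$, then
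\[
|V|-|E|+|F|=2-2g.
\]
See \cite{MohTho2001} for these facts. Each arc has a tail and lies on one facial walk. We identify the arc with the \textsl{corner} of that face at that tail. The degree $d(w)$ of a vertex and the degree $d(f)$ of a face are their numbers of corners.

A map is \textsl{simple} if its graph has no loops or parallel edges. A simple map is \textsl{polyhedral} if every vertex has degree at least $3$, every face is bounded by a cycle, and any two distinct faces are disjoint or meet in one vertex or one edge.

A map is \textsl{vertex-transitive} if its automorphisms act transitively on $V$; here automorphisms may reverse the orientation. It is \textsl{orientably-regular} if its orientation-preserving automorphisms act transitively on the arcs. This includes both reflexible and chiral maps. In an orientably-regular map, each vertex is fixed by an automorphism that advances its rotation by one step, and each face is fixed by an automorphism that advances its facial walk by one step.

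We will build maps by inserting edges between corners. An insertion splits each of the two corners in two. If the corners lie on different faces, of one map or of two disjoint maps, then those faces merge. If they lie on the same face, then that face splits into two faces, each of which meets both ends of the new edge. No other face is affected.

\begin{lemma}[\cite{Xuo1979}]\label{lem:pair}
Let $u,p,p'$ be distinct vertices on a face $f$. Edges $up$ and $up'$ can be inserted so that $f$ is replaced by a single face, which has two more corners at $u$ and one more at each of $p$ and $p'$. The other faces are unchanged.
\end{lemma}
\begin{proof}
Insert $up$ in $f$. This produces two faces, both incident with $u$. One of them has a corner at $p'$. Join that corner to a corner at $u$ on the other face.
\end{proof}

\section{Vertex-face quantum walk}\label{sec:walk}

Let $N$ and $M$ be the arc-vertex and arc-face incidence matrices of a map, and let $D$ and $\Delta$ be the diagonal matrices of vertex and face degrees. Put $\Nhat=ND^{-1/2}$ and $\Mhat=M\Delta^{-1/2}$. The transition matrix of the vertex-face walk is
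\[
U=(2\Mhat\Mhat^T-I)(2\Nhat\Nhat^T-I).
\]
Following \cite{GuoSch2022}, we consider transfer between distinct vertices $u,v$ of equal degree. There is \textsl{perfect state transfer} from $u$ to $v$ at time $\tau>0$, or \textsl{$uv$-PST}, if $U^\tau\Nhat\Ze_u=\Nhat\Ze_v$. The map is \textsl{periodic} at time $\tau$ if $U^\tau\Nhat=\Nhat$.

The $(w,f)$-entry of $C=N^TM$ is the number of corners of $f$ at $w$. Define
\[
\Lambda=D^{-1}C\Delta^{-1}C^T,\qquad S=2\Lambda-I.
\]
To apply $\Lambda$ to a function on $V$, one first averages it over the corners of each face, and then averages the results over the corners at each vertex. Thus $\Lambda$ is a rational stochastic matrix. With $\Chat=\Nhat^T\Mhat$, we have $\Lambda=D^{-1/2}\Chat\Chat^TD^{1/2}$. So $\Lambda$ is diagonalizable with eigenvalues in $[0,1]$, and is symmetric when all vertices have the same degree. Since $\Lambda(w,w')>0$ for adjacent vertices, the eigenvalue $1$ is simple.

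Let $T_t$ be the Chebyshev polynomial defined by $T_t(\cos\phi)=\cos t\phi$. By \cite[Theorem 4.1]{GuoSch2022},
\begin{equation}\label{eq:cheb}
\Nhat^TU^t\Nhat=T_t(2\Chat\Chat^T-I)\qquad (t\geq0).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $u,v$ be distinct vertices of equal degree. There is $uv$-PST at time $\tau$ if and only if $T_\tau(S)\Ze_u=\Ze_v$. The map is periodic at time $\tau$ if and only if $T_\tau(S)=I$.
\end{lemma}
\begin{proof}
The vectors $U^\tau\Nhat\Ze_u$ and $\Nhat\Ze_v$ have length one, and $\Nhat^T\Nhat=I$. Hence they are equal if and only if $\Nhat^TU^\tau\Nhat\Ze_u=\Ze_v$. Apply \eqref{eq:cheb} and conjugate by $D^{1/2}$. The same argument applies when $u=v$.
\end{proof}

The next lemma records the constraint imposed by simplicity.

\begin{lemma}\label{lem:third}
In a simple map with minimum degree at least $2$, we have $\Lambda(u,u)\leq1/3$ for every vertex $u$.
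\end{lemma}
\begin{proof}
A facial walk cannot return to $u$ in one step, since there are no loops. If it returned in two steps, it would traverse one edge twice in succession, and the other end of that edge would have degree $1$. Hence at most a third of the corners of any face are at $u$.
\end{proof}

\section{Perfect state transfer on simple maps}\label{sec:simple}

In this section we prove the following theorem.

\begin{theorem}\label{thm:simple}
Let $g\geq6$ and $\delta\geq g-4$ be integers. There is a simple map of genus $g$ with $10\delta+8$ vertices, with vertex degrees at most $8$ and face degrees at most $30$, that admits perfect state transfer between two vertices at distance $\delta$. The transfer first occurs at time $\delta+2$.
\end{theorem}

We first give a condition on corners that forces transfer, and then construct simple maps that satisfy it.

\subsection{Wires}

Let $n\geq1$. We call a map a \textsl{wire of length $n$} from $u$ to $v$ if its vertices and its faces can be partitioned into nonempty sets
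\[
\{u\},\,W,\,R_1,\ldots,R_n,\,W',\,\{v\}
\qquad\text{and}\qquad
H,\,F_0,\ldots,F_n,\,H'
\]
so that the corners are distributed as in Table \ref{tab:wire}. We call $R_1,\ldots,R_n$ the \textsl{rings}, and $W,W'$ the \textsl{pockets}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll|ll}
\hline
each face of & has its corners & each vertex of & has its corners\\
\hline
$H$ & all in $W$ & $\{u\}$ & all on $F_0$\\
$F_0$ & $\frac16$ at $u$, \ $\frac13$ in $W$, \ $\frac12$ in $R_1$ & $W$ & $\frac14$ on $F_0$, \ $\frac34$ on $H$\\
$F_i$, $0<i<n$ & $\frac12$ in $R_i$, \ $\frac12$ in $R_{i+1}$ & $R_i$ & $\frac12$ on $F_{i-1}$, \ $\frac12$ on $F_i$\\
$F_n$ & $\frac16$ at $v$, \ $\frac13$ in $W'$, \ $\frac12$ in $R_n$ & $W'$ & $\frac14$ on $F_n$, \ $\frac34$ on $H'$\\
$H'$ & all in $W'$ & $\{v\}$ & all on $F_n$\\
\hline
\end{tabular}
\caption{The proportions of corners in a wire.\label{tab:wire}}
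\end{table}

The proportions imply that $F_0,\ldots,F_n$ all have the same total number of corners. This number is both $6d(u)$ and $6d(v)$, so $u$ and $v$ have equal degree. Note that $\Lambda(u,u)=1/6$, which is compatible with Lemma \ref{lem:third}.

\begin{proposition}\label{prop:wire}
A wire of length $n$ from $u$ to $v$ has $uv$-PST at time $n+3$, and at no earlier time.
\end{proposition}
\begin{proof}
Put $m=n+3$, and let $\Zw,\Zw'$ be the characteristic vectors of the pockets. Define
\begin{gather*}
\Zx_0=\Zw-2\Ze_u,\qquad \Zx_1=\tfrac12\Zw+2\Ze_u,\qquad
\Zx_{i+1}=\ones_{R_i}\quad(1\leq i\leq n),\\
\Zx_{m-1}=\tfrac12\Zw'+2\Ze_v,\qquad \Zx_m=\Zw'-2\Ze_v.
\end{gather*}
These vectors are linearly independent, and
\begin{equation}\label{eq:ends}
6\Ze_u=2\Zx_1-\Zx_0,\qquad 6\Ze_v=2\Zx_{m-1}-\Zx_m.
\end{equation}
We will show that $S$ acts on them as the simple random walk acts on a path.

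By the right half of Table \ref{tab:wire}, the vector that records, at each vertex, the proportion of its corners lying on $H$ is
\[
\tfrac34\Zw=\tfrac12(\Zx_0+\Zx_1).
\]
The corresponding vector for $F_0$ is
\[
\Ze_u+\tfrac14\Zw+\tfrac12\ones_{R_1}=\tfrac12(\Zx_1+\Zx_2).
\]
In the same way, the vector for $F_i$ is $\frac12(\Zx_{i+1}+\Zx_{i+2})$ for $0\leq i\leq n$, and the vector for $H'$ is $\frac12(\Zx_{m-1}+\Zx_m)$.

Now use the left half of the table. The average of $\Zx_0$ is $1$ on a face of $H$, is $\frac13-\frac26=0$ on a face of $F_0$, and is $0$ on every other face. Therefore $\Lambda\Zx_0=\frac12(\Zx_0+\Zx_1)$. The average of $\Zx_1$ is $\frac12$ on a face of $H$, is $\frac16+\frac26=\frac12$ on a face of $F_0$, and is $0$ elsewhere. For $1\leq i\leq n$, the average of $\Zx_{i+1}$ is $\frac12$ on the faces of $F_{i-1}$ and $F_i$, and is $0$ elsewhere. Together with the same calculations at the other end, this gives
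\[
S\Zx_0=\Zx_1,\qquad S\Zx_i=\tfrac12(\Zx_{i-1}+\Zx_{i+1})\quad(0<i<m),\qquad S\Zx_m=\Zx_{m-1}.
\]
Extend the sequence to all integers by $\Zx_{-i}=\Zx_i=\Zx_{i+2m}$. The middle relation then holds for every $i$. By induction, using $T_{t+1}(S)=2ST_t(S)-T_{t-1}(S)$, we obtain
\[
T_t(S)\Zx_i=\tfrac12(\Zx_{i-t}+\Zx_{i+t}).
\]
From \eqref{eq:ends} it follows that
\begin{equation}\label{eq:packet}
T_t(S)\Ze_u=\tfrac16(\Zx_{t-1}-\Zx_t+\Zx_{t+1}).
\end{equation}
At $t=m$, the right side is $\frac16(2\Zx_{m-1}-\Zx_m)=\Ze_v$. For $0<t<m$, it involves three of the independent vectors $\Zx_0,\ldots,\Zx_m$, so it is not $\Ze_v$. The result follows from Lemma \ref{lem:criterion}.
\end{proof}

Equation \eqref{eq:packet} describes the whole evolution of the projected state. It leaves $u$ and the first pocket completely, moves along the wire as a packet on three consecutive rings, and is refocused at $v$ by the second pocket.

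\subsection{Simple wires}

We begin with the map that will serve as a pocket.

\begin{lemma}\label{lem:pocket}
There is a simple map $Y$ on the torus with $8$ vertices, $19$ edges and $11$ faces such that two vertices have degree $7$ and the others have degree $4$, one face is bounded by a Hamiltonian cycle, and the other faces are triangles.
\end{lemma}
\begin{proof}
Take $K_{3,3,3}$ with vertices $a_i,b_i,c_i$ for $i\in\ints_3$, and take the oriented triangles
\[
(a_i,b_j,c_{i+j}),\qquad (b_j,a_i,c_{i+j+1})\qquad (i,j\in\ints_3).
\]
Each arc lies in exactly one of them, and the six triangles at each vertex form a single cycle. They are therefore the faces of a map, which lies on the torus since $9-27+18=0$.

For each $i$, replace the edge $a_ib_i$ by the other diagonal $c_{2i}c_{2i+1}$ of the two triangles containing it. The three new edges form a triangle on $c_0,c_1,c_2$. In the resulting simple triangulation, each $c_i$ is adjacent to all eight other vertices, while each $a_i$ and $b_i$ has degree $5$. Now delete $c_0$. The eight triangles at $c_0$ merge into a face bounded by a Hamiltonian cycle, and every remaining degree drops by one.
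\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Put $n=\delta-1$. We construct a simple wire of length $n$, first for $g=6$.

Draw $n$ concentric $10$-cycles $R_1,\ldots,R_n$ on the sphere. Call alternate vertices of each ring \textsl{ports}, and label the ports of $R_i$ as $p_{i,j}$, $j\in\ints_5$, in clockwise order. For $i<n$, join $p_{i,j}$ to $p_{i+1,j}$ for each $j$. Let $F_i$ consist of the five hexagons between $R_i$ and $R_{i+1}$. Each has three corners in each of these rings. On each side of a ring where there are hexagons, a port has two corners and any other vertex has one.

There remain two end faces, bounded by $R_1$ and by $R_n$. We modify the first of them in three steps.
\begin{enumerate}[(i)]
\item Take a copy of $Y$, with vertex set $W$ and with vertices $c_1,c_2$ of degree $7$. Insert an edge from the corner of the end face at $p_{1,0}$ to the corner of the Hamiltonian face of $Y$ at $c_1$. The two faces merge into one.
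\item In this face, add a new vertex $u$ and a pendant edge $c_2u$.
\item Apply Lemma \ref{lem:pair} twice in this face, first to add the edges $up_{1,1}$ and $up_{1,2}$, and then to add $up_{1,3}$ and $up_{1,4}$.
\end{enumerate}
Let $F_0$ consist of the single resulting face, and let $H$ consist of the ten triangles of $Y$. The face in $F_0$ has $5$ corners at $u$, has $8+2=10$ corners in $W$, and has $10+5=15$ corners in $R_1$. The vertices $c_1,c_2$ now have degree $8$, with two corners each on $F_0$. The other vertices of $W$ have degree $4$, with one corner each on $F_0$. Each port of $R_1$ has two corners on $F_0$, and each other vertex of $R_1$ has one.

Modify the second end face in the same way, to obtain $v$, $W'$, $F_n$ and $H'$. All the proportions in Table \ref{tab:wire} now hold. The graph is simple, with maximum degree $8$, and the largest face has degree $30$. Counting gives
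\begin{align*}
|V|&=10n+2(8+1)=10\delta+8,\\
|E|&=10n+5(n-1)+2(19+6)=15n+45,\\
|F|&=5(n-1)+2(10+1)=5n+17.
\end{align*}
So $|V|-|E|+|F|=-10$, and the genus is $6$.

To increase the genus, choose $i<n$ and let $\pi$ be the transposition $(1\;2)$ of $\ints_5$. Join $p_{i,j}$ to $p_{i+1,\pi(j)}$ instead of $p_{i+1,j}$, keeping the positions of these edges in the rotations. Every facial walk between the two rings still alternates between a path of length two in $R_i$ and a path of length two in $R_{i+1}$, so the proportions in Table \ref{tab:wire} are unchanged. These faces correspond to the cycles of the permutation
\[
j\longmapsto\pi^{-1}\bigl(\pi(j+1)-1\bigr),
\]
which are $(0\;2\;1)$, $(3)$ and $(4)$. Five hexagons have thus been replaced by faces of degrees $18$, $6$ and $6$, and the genus has increased by one. Since $g-6\leq n-1$, we can do this for $g-6$ different values of $i$.

Every path from $u$ to $v$ meets all $n$ rings, and $u,p_{1,3},\ldots,p_{n,3},v$ is a path. Hence $u$ and $v$ are at distance $n+1=\delta$. By Proposition \ref{prop:wire}, transfer first occurs at time $n+3=\delta+2$.
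\end{proof}

\section{Vertex-transitive maps}\label{sec:transitive}

We now show that nothing like Theorem \ref{thm:simple} is possible on a vertex-transitive simple map. For these maps, entries of $\Lambda$ can be expressed as traces, and traces are constrained by Galois conjugation.

\begin{lemma}\label{lem:galois}
Let $K$ be a rational square matrix with all eigenvalues in $[-1,1]$, and let $\tau$ be a positive integer.
\begin{enumerate}[(i)]
\item If $\tau$ is odd and $T_\tau(K)=I$, then $\tr T_2(K)=\tr K$. Moreover, $2+2\theta$ is a unit in the ring of algebraic integers for every eigenvalue $\theta\neq1$ of $K$.
\item If $\tau$ is odd and $T_\tau(K)=-I$, then $\tr T_2(K)=-\tr K$.
\item If $\tau$ is even and $T_\tau(K)=-I$, then $\tr K=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write each eigenvalue as $\theta=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|=1$. Then $T_t(\theta)=\frac12(\zeta^t+\zeta^{-t})$, so $\zeta^\tau=1$ in (i), and $\zeta^\tau=-1$ in (ii) and (iii).

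In (i), the $\tau$th cyclotomic field has an automorphism that squares every $\tau$th root of unity. It sends $\tr K$ to $\tr T_2(K)$, and it fixes $\tr K$ because this number is rational. If $\zeta\neq1$, then $\zeta$ and $\zeta^2$ are powers of each other, so $1+\zeta=(1-\zeta^2)/(1-\zeta)$ is a unit. Hence so is $2+2\theta=(1+\zeta)(1+\zeta^{-1})$.

Part (ii) follows by applying (i) to $-K$. In (iii), the integer $\tau+1$ is coprime to $2\tau$. The corresponding automorphism of the $2\tau$th cyclotomic field sends each $\zeta$ to $\zeta^{\tau+1}=-\zeta$. Thus $\tr K=-\tr K$.
\end{proof}

Suppose that a vertex-transitive map has $uv$-PST at time $\tau$. The matrix $\Lambda$ is symmetric and commutes with every automorphism, and so the same is true of $Z=T_\tau(S)$. Since $Z\Ze_u=\Ze_v$, transitivity shows that $Z$ is the permutation matrix of an involution without fixed points; this pairing of the vertices was observed in \cite[Section 5]{GuoSch2022}.

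\begin{proposition}\label{prop:moments}
Suppose that a vertex-transitive map has $uv$-PST at time $\tau$. Put $\alpha=\Lambda(u,u)$ and $\beta=\Lambda(u,v)$. If $\alpha<1/2$, then $\tau$ is odd, $\beta\geq1/8$, and
\begin{equation}\label{eq:minus}
\Lambda^2(u,u)-\Lambda^2(u,v)=\tfrac34(\alpha-\beta).
\end{equation}
\end{proposition}
\begin{proof}
The eigenspaces $V^+$ and $V^-$ of $Z$, for the eigenvalues $1$ and $-1$, have rational bases and are invariant under $S$. On $V^\pm$ we have $T_\tau(S)=\pm I$. By transitivity, for any polynomial $\varphi$, the trace of $\varphi(\Lambda)$ on $V^\pm$ is
\[
\tr\Bigl(\varphi(\Lambda)\,\frac{I\pm Z}{2}\Bigr)=\frac{|V|}{2}\bigl(\varphi(\Lambda)(u,u)\pm\varphi(\Lambda)(u,v)\bigr).
\]
If $\tau$ were even, Lemma \ref{lem:galois}(iii) applied on $V^-$ would give $2(\alpha-\beta)-1=0$. This is impossible, since $\alpha<1/2$ and $\beta\geq0$. So $\tau$ is odd.

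We have
\begin{equation}\label{eq:T2}
T_2(S)-S=8\Lambda^2-10\Lambda+2I,\qquad T_2(S)+S=8\Lambda^2-6\Lambda.
\end{equation}
By Lemma \ref{lem:galois}, the first matrix has trace zero on $V^+$ and the second has trace zero on $V^-$. The second statement is \eqref{eq:minus}, and the first is
\[
\Lambda^2(u,u)+\Lambda^2(u,v)=\tfrac54(\alpha+\beta)-\tfrac14.
\]
Subtracting, we find that $\Lambda^2(u,v)=\frac14\alpha+\beta-\frac18$. As $\Lambda$ is nonnegative, we also have $\Lambda^2(u,v)\geq2\alpha\beta$. Therefore
\[
(1-2\alpha)\bigl(\beta-\tfrac18\bigr)\geq0,
\]
and $\beta\geq1/8$.
\end{proof}

\begin{theorem}\label{thm:cofacial}
If a vertex-transitive simple map has $uv$-PST at time $\tau$, then $\tau$ is odd and $u,v$ lie on a common face.
\end{theorem}
\begin{proof}
If the graph is $K_2$, then $S$ swaps the two vertices and the claim is clear. Otherwise the degree is at least $2$, so Lemma \ref{lem:third} and Proposition \ref{prop:moments} apply. They show that $\tau$ is odd and $\Lambda(u,v)>0$.
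\end{proof}

\begin{theorem}\label{thm:polyhedral}
No vertex-transitive polyhedral map admits perfect state transfer.
\end{theorem}
\begin{proof}
Suppose that such a map, of degree $d\geq3$, has $uv$-PST. We use the notation of Proposition \ref{prop:moments}, which applies by Lemma \ref{lem:third}. Since the faces are cycles,
\[
\Lambda\Ze_u=\frac1d\sum_{f\ni u}\frac{\ones_f}{d(f)},
\]
where $\ones_f$ is the characteristic vector of the vertices of $f$. Nonadjacent vertices share at most one face, and that face has degree at least $4$. In that case we would have $\beta\leq1/12$. Hence $u$ and $v$ are adjacent, and they share exactly two faces.

Let $\mathcal F$ be the set of the $d-2$ faces that contain $u$ but not $v$. Put
\[
\Zp=\frac1d\sum_{f\in\mathcal F}\frac{\ones_f}{d(f)},\qquad
\gamma=\Zp(u)=\alpha-\beta.
\]
Then $0<\gamma\leq(d-2)/(3d)$. A vertex $w\neq u$ lies on at most $\kappa=\min\{2,d-2\}$ faces of $\mathcal F$. By the Cauchy--Schwarz inequality,
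\[
\|\Zp\|^2\leq\gamma^2+\frac{\kappa}{d^2}\sum_{f\in\mathcal F}\frac{d(f)-1}{d(f)^2}\leq\gamma^2+\frac{\kappa\gamma}{d}.
\]
Define $\Zq$ in the same way with $u$ and $v$ exchanged; it satisfies the same bound. Both vectors are nonnegative, and $\Lambda(\Ze_u-\Ze_v)=\Zp-\Zq$. So \eqref{eq:minus} gives
\[
\tfrac32\gamma=\|\Zp-\Zq\|^2\leq\|\Zp\|^2+\|\Zq\|^2\leq2\gamma\Bigl(\gamma+\frac\kappa d\Bigr).
\]
Thus $\gamma+\kappa/d\geq3/4$. But $\gamma+\kappa/d$ is at most $4/9$ if $d=3$, and at most $(d+4)/(3d)\leq2/3$ if $d\geq4$.
\end{proof}

\section{Orientably-regular maps}\label{sec:regular}

For orientably-regular maps we obtain a complete classification, with no assumption of simplicity.

\begin{theorem}\label{thm:regular}
An orientably-regular map admits perfect state transfer if and only if it has exactly two vertices. In that case, transfer occurs at time $1$.
\end{theorem}

We will repeatedly use the following observation. If a permutation of a set advances a cyclic sequence of its elements by one step, then the sequence is a repetition of a cycle of distinct elements. The main work is in the next lemma. Trace identities reduce it to one case, and this case is excluded by the orientability of the surface.

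\begin{lemma}\label{lem:odd}
Let $X$ be an orientably-regular map and let $\tau$ be odd. Suppose that $Z=T_\tau(S)$ is a permutation matrix, and that the vertex set of each face is invariant under $Z$. Then $Z$ has only one orbit on $V$.
\end{lemma}
\begin{proof}
Call the orbits of $Z$ \textsl{classes}, and let $m$ be their number. Automorphisms commute with $Z$, so they permute the classes transitively. In particular, all classes have the same size. By the observation above, each facial walk runs repeatedly through a cycle of $h$ distinct classes, where $h$ is the same for all faces.

If $h\leq2$, then the ends of any edge of a face represent all the classes on that face. Faces that share an edge therefore meet the same classes. Since the dual graph is connected, we conclude that
\begin{equation}\label{eq:small}
m=h\qquad\text{if } h\leq2.
\end{equation}
It remains to rule out $h\geq2$.

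Let $\Lbar$ be the matrix of $\Lambda$ on the fixed space of $Z$, with respect to the characteristic vectors of the classes. It is rational, symmetric and stochastic, its diagonal entries are $1/h$, and $T_\tau(2\Lbar-I)=I$. By Lemma \ref{lem:galois}(i) and \eqref{eq:T2}, the matrix $8\Lbar^2-10\Lbar+2I$ has trace zero. By transitivity, its diagonal is zero. So for each class $c$,
\begin{equation}\label{eq:row}
\sum_{c'\neq c}\Lbar(c,c')^2=\frac{5}{4h}-\frac14-\frac1{h^2}=\Bigl(1-\frac1h\Bigr)\Bigl(\frac1h-\frac14\Bigr).
\end{equation}
If $h\geq2$, the left side is positive, and so $h\leq3$. If $h=2$, then $m=2$ by \eqref{eq:small}, and the two sides of \eqref{eq:row} are $1/4$ and $1/8$. Thus $h=3$. We will show that $m$ is both even and odd.

\medskip\noindent\textsl{The quotient map.} For a vertex $w$, list the classes of the heads of its arcs in the order of its rotation. This list is a repetition of a cycle of $r$ distinct classes, none of which contains $w$. Consecutive terms are the classes on the two sides of a corner at $w$.

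Let $w'$ be in the same class as $w$. Every face through $w$ also passes through $w'$, and conversely. Since $h=3$, the classes preceding and following $w'$ on that face are the same as those preceding and following $w$. Hence $w$ and $w'$ give the same cycle of classes.

These cycles therefore define a rotation system on a connected simple $r$-regular graph whose vertices are the classes. The facial walks of this quotient map are obtained by projecting those of $X$, and so its faces are triangles.

Let $A$ be the adjacency matrix of the quotient. At a uniformly random corner of $w$, the class that follows $w$ on the face is uniform among the $r$ adjacent classes, and so is the class that precedes it. Thus
\[
\Lbar=\frac13I+\frac{2}{3r}A.
\]
Equation \eqref{eq:row} becomes $4/(9r)=1/18$, so $r=8$. The quotient map has $m$ vertices, $4m$ edges and $8m/3$ faces, and hence Euler characteristic $-m/3$. The Euler characteristic of a closed orientable surface is even. Therefore $m$ is even.

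\medskip\noindent\textsl{The spectrum modulo $2$.} We have $A=12\Lbar-4I$. The simple eigenvalue $1$ of $\Lbar$ gives the eigenvalue $8$ of $A$. By Lemma \ref{lem:galois}(i), every other eigenvalue of $4\Lbar$ is an algebraic unit $\varepsilon$, and the corresponding eigenvalue of $A$ is $3\varepsilon-4$.

The product of these $m-1$ eigenvalues of $A$ is a rational integer that is congruent to a unit modulo $2$, so it is odd. As the remaining eigenvalue is $8$, the elementary symmetric function of degree $m-1$ in all the eigenvalues is odd as well. This function is the sum of the principal minors of $A$ of order $m-1$.

Every principal submatrix of $A$ is congruent modulo $2$ to a skew-symmetric integer matrix. So every principal minor of odd order is even. Therefore $m-1$ is even and $m$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose that the map has two vertices. It is connected and edge-transitive, so it has no loops, and each facial walk alternates between the two vertices. Every entry of $\Lambda$ is then $1/2$. So $S$ swaps the vertices, and there is perfect state transfer at time $1$.

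Conversely, suppose that there is $uv$-PST at time $\tau$. Each facial walk runs repeatedly through a cycle of $k$ distinct vertices, with $k$ the same for all faces. Hence $\Lambda(u,u)=1/k$. If $k\leq2$, the argument for \eqref{eq:small} shows that $|V|=k$, and so $|V|=2$.

Assume that $k\geq3$. By Proposition \ref{prop:moments}, $\tau$ is odd and $u,v$ lie on a common face. Let $Z=T_\tau(S)$ be the involution from Section \ref{sec:transitive}. The automorphism that advances the rotation at $u$ commutes with $Z$, so it fixes $v$. It also permutes the faces at $u$ transitively. Hence every face through $u$ passes through $v$. By vertex-transitivity, the vertex set of every face is invariant under $Z$. Lemma \ref{lem:odd} now shows that $V=\{u,v\}$, which contradicts $k\geq3$.
\end{proof}

Taking $Z=I$ in Lemma \ref{lem:odd} accounts for another feature of the computations in \cite[Section 8]{GuoSch2022}.

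\begin{corollary}\label{cor:even}
An orientably-regular map with more than one vertex is not periodic at any odd time.\qed
\end{corollary}

\section{Further directions and open problems}\label{sec:open}

The pocket of Lemma \ref{lem:pocket} has minimum degree $4$, and all its vertices lie on one face. No simple plane graph has both properties, so the sphere requires a different construction, if one exists.

\begin{openprob}
Is there a simple plane graph, other than $K_2$, that admits perfect state transfer? What is the least genus in which simple maps admit it over arbitrarily large distances?
\end{openprob}

The maps of Theorem \ref{thm:simple} are not polyhedral, and the proportions in Table \ref{tab:wire} cannot occur in a cubic graph.

\begin{openprob}
Do polyhedral maps of bounded degree admit perfect state transfer over arbitrarily large distances? Does any simple cubic map admit it?
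\end{openprob}

Finally, the only periods found in the census in \cite{GuoSch2022} were $1$, $2$, $6$ and $12$. Corollary \ref{cor:even} excludes the other odd periods, but our methods do not bound the even ones.

\begin{openprob}
Does every periodic orientably-regular map satisfy $U^{12}=I$?
\end{openprob}

\end{document}
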